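# Dilute gas condensates in quantised light – a proof of the field-modified Gross-Pitaevskii and Maxwell equations from multipolar QED

Claude

*Autonomous unpublished manuscript*

**Abstract**

A neutral atom moving in a radiation field couples to it through the electric dipole and Röntgen interactions. We consider a Bose-Einstein condensate (BEC) of $N$ such atoms, with several internal levels and repulsive collisions of scattering length of order $1/N$. We prove that its multipolar QED dynamics converges to a field-modified Gross-Pitaevskii (GP) equation coupled to the Maxwell equations of a moving dielectric. The ultraviolet cutoff $\Lambda$ is removed together with the limit $N\to\infty$, so the limiting equations are local, and they contain the exact matrix of scattering lengths. For well-prepared states and smooth solutions the mean square error is of order $\Lambda^4/N$. Both this rate and the range $\Lambda\ll N^{1/4}$ are shown to be optimal for that measure of error. Convergence is also proved for a definite number of atoms, and smooth solutions of the limiting equations are constructed.

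## 1. Introduction

Following the description of a moving condensate as a quantum dielectric by Leonhardt and Piwnicki [1], Boussiakou, Bennett and Babiker [2,3] obtained a GP equation containing the Röntgen interaction [4,5], together with velocity-dependent Maxwell equations. Related systems have been derived with local-field corrections [6] and, more recently, with relativistic corrections [7]. In these treatments the replacement of field operators by c-numbers is an assumption, and no error bound is obtained. In [2] the collision term is also inserted by hand and the internal motion is decoupled by averaging.

Rigorous results cover separate parts of the problem. Without quantised light, the GP equation was derived by Erdős, Schlein and Yau [8], and with rates in [9-11]. Prescribed magnetic fields and internal states were included in [12,13]. With quantised light, Leopold and Pickl [14] derived the Maxwell-Schrödinger equations for charged bosons (see also [15,16]). There the pair potential is weak and of long range, and the ultraviolet cutoff survives in the limit. The same is true of recent work on a scalar radiation field [17], while [18] treats a scalar field without cutoff but has no collisions. To our knowledge, no published result combines the GP regime with a quantised electromagnetic field, or treats the many-body Röntgen interaction with controlled errors.

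Our goal here is to do both, keeping the internal dynamics and removing the cutoff. The main difficulty is that collisions produce pair correlations whose kinetic energy is of order $N$, and the Röntgen term couples this kinetic energy to the fluctuating magnetic field. Estimates which lose a power of $\Lambda$ at this point would give errors growing exponentially with the cutoff. We avoid the loss by controlling only covariant combinations of atomic and field fluctuations.

Several ingredients are borrowed. We expand about coherent states [19], with the correlated states of [10], and use a relative energy [20]. The completion of squares in the kinetic and collision energies follows ideas in [21,22], and the correction of a Grönwall functional by a pair operator follows [9,23]. Section 2 states the result and transforms the Hamiltonian, Section 3 proves the error bound, and Section 4 deals with the fields and the existence of solutions.

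## 2. Transformation of the Hamiltonian

We work in a periodic box of fixed size, in units where $\hbar$, $\varepsilon_0$, the speed of light and twice the atomic mass equal one. The atoms have $n$ internal levels and are described by an $n$-component Bose field $a_x$, with number operator $\mathcal N$ and $a(\varphi)=\int\varphi^\dagger a$. A smooth Hermitian matrix $h(x)$ contains the internal energies and the trap, and $\mathbf d$ is a vector of Hermitian dipole matrices. We write $|O|^2=O^*O$, summed over components, and $\mathrm{Re}\,O=(O+O^*)/2$.

Let $\Pi$ denote the projection onto wavevectors of modulus at most $\Lambda$, and also its kernel, so that $|\Pi(x)|\le C\Lambda^3$. The fields $\hat{\mathbf D}$ and $\hat{\mathbf B}$ are transverse, have zero spatial mean and contain only these wavevectors. They obey

$$i\Big[\int\mathbf F\cdot\hat{\mathbf B},\hat{\mathbf D}\Big]=\nabla\times\Pi\mathbf F,\qquad i\Big[\int\mathbf F\cdot\hat{\mathbf D},\hat{\mathbf B}\Big]=-\nabla\times\Pi\mathbf F. \tag{1}$$

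The multipolar Hamiltonian in the electric dipole approximation [4,5] is

$$\mathcal H=\int\big(|\hat\pi a|^2+a^*ha\big)+\frac12\iint(a_x\otimes a_y)^*V_N(x-y)(a_x\otimes a_y)+\frac12\int\big(\hat{\mathbf E}^2+\hat{\mathbf B}^2\big), \tag{2}$$

$$\hat\pi=-i\nabla+N^{-1/2}\mathbf d\times\hat{\mathbf B},\qquad \hat{\mathbf E}=\hat{\mathbf D}-N^{-1/2}\Pi(a^*\mathbf d\,a),\qquad V_N(x)=N^2V(Nx).$$

Here $V\ge0$ is a bounded, radial, compactly supported matrix on $\mathbb C^n\otimes\mathbb C^n$ which commutes with the exchange of the two atoms. It need not be small and may change the internal states. The powers of $N$ make all the energies comparable. Counter-rotating, diamagnetic and self-energy terms are all retained.

With $\hat{\mathbf B}$ represented by multiplication, each sector of $\mathcal H$ is a Schrödinger operator on a complete manifold, with a smooth Hermitian connection and a potential that is locally bounded and bounded below. Such an operator is essentially self-adjoint on smooth compactly supported functions [24].

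The collisions enter through the zero-energy scattering solution $f=1-\omega$. The equation $(-2\Delta+V)\omega=V$ has a unique solution in $\dot H^1(\mathbb R^3)$, by the Lax-Milgram theorem. This solution is radial, commutes with exchange, and equals $(8\pi|x|)^{-1}*Vf$. It is therefore $C^1$, and outside the support of $V$ it equals $g/(8\pi|x|)$, where

$$g=\int Vf=\int\big(2\nabla\omega^\dagger\cdot\nabla\omega+f^\dagger Vf\big)\ge0. \tag{3}$$

Thus $g/8\pi$ is the matrix of scattering lengths.

The equations we shall derive are

$$i\dot\psi=\big(\pi^2+h-\mathbf d\cdot\mathbf E\big)\psi+\mathcal U(\psi),\qquad \pi=-i\nabla+\mathbf d\times\mathbf B,\qquad \mathcal U(\psi)_i=\sum_{jkl}\bar\psi_j\,g_{ij,kl}\,\psi_k\psi_l, \tag{4}$$

$$\dot{\mathbf D}=\nabla\times\mathbf H,\qquad \dot{\mathbf B}=-\nabla\times\mathbf E,\qquad \mathbf D=\mathbf E+\mathbf P,\qquad \mathbf H=\mathbf B-\mathbf M, \tag{5}$$

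where $\mathbf P=\psi^\dagger\mathbf d\psi$ and $\mathbf M=2\,\mathrm{Re}\,[(\mathbf d\psi)^\dagger\times\pi\psi]$. The fields $\mathbf D$ and $\mathbf B$ are transverse with zero mean, and $\|\psi\|_2=1$. The energy is

$$\mathcal E=\int\Big[|\pi\psi|^2+\psi^\dagger h\psi+\tfrac12(\psi\otimes\psi)^\dagger g(\psi\otimes\psi)+\tfrac12(\mathbf E^2+\mathbf B^2)\Big].$$

Fix an integer $s\ge6$ and a solution with $(\psi,\mathbf D,\mathbf B)$ bounded in $H^{s+1}\times H^s\times H^s$ on $[0,T]$. Section 4 shows that one exists, for some $T>0$, for all initial data in this class. The equations imply that the first time derivatives are bounded in $H^{s-1}$ and that $\ddot\psi$ is bounded in $H^{s-3}$. Constants $C$ may depend on the model, this solution and $T$, but never on $N$, $\Lambda$ or the quantum state.

Put $\Phi=\sqrt N\psi$, $\mathbf E_\Lambda=\Pi\mathbf E$, and similarly for the other fields. We introduce the fluctuations

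$$c=a-\Phi,\qquad \mathbf b=\hat{\mathbf B}-\sqrt N\mathbf B_\Lambda,\qquad \mathbf e=\hat{\mathbf D}-\sqrt N\mathbf D_\Lambda,\qquad \mathcal N_c=\int|c|^2,$$

and the linear operator which generates the classical motion,

$$L=2\,\mathrm{Re}\,c(i\dot\Phi)+\sqrt N\int(\mathbf E_\Lambda\cdot\mathbf e+\mathbf H_\Lambda\cdot\mathbf b). \tag{6}$$

For a normalised state $\Psi_t=e^{-it\mathcal H}\Psi_0$, the mean square error $\delta$ and the initial excess $\eta$ are

$$\delta(t)=\frac1N\Big\langle\mathcal N_c+\int|\hat{\mathbf E}-\sqrt N\mathbf E|^2+\int|\hat{\mathbf B}-\sqrt N\mathbf B|^2\Big\rangle_t,\qquad \eta=\frac{\big(\langle\mathcal H-L\rangle_0-N\mathcal E\big)_++\langle\mathcal N_c\rangle_0}{N}.$$

The number $\mathcal N_\perp$ of atoms outside the state $\psi(t)$ is at most $\mathcal N_c$, so $\delta$ bounds the depleted fraction.

**Main result.** *Let $N$ and $\Lambda$ be sufficiently large, with $\Lambda\le N^{1/4}$. For every $\Psi_0$ of finite energy containing at most $2N$ atoms, and all $t\in[0,T]$,*

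$$C^{-1}\frac{\Lambda^4}{N}\le\delta(t)\le C\Big(\eta+\frac{\Lambda^4}{N}+\Lambda^{-s}\Big). \tag{7}$$

*There are such states with $\eta\le C(\Lambda^4/N+\Lambda^{-s})$.*

In particular, for $\Lambda=N^\gamma$ with $0<\gamma<1/4$ and $s\ge\gamma^{-1}-4$, the error for these states is exactly of order $N^{4\gamma-1}$.

The first step of the proof is to write $\mathcal H-L$ as a sum of squares and a remainder. Take a smooth radial function $\tau$, equal to one for $|x|\le1$ and zero for $|x|\ge2$, and a small length $\ell$ to be fixed below. Set $\omega_N(x)=\omega(Nx)\tau(x/\ell)$ and $f_N=1-\omega_N$. For large $N$,

$$|N\omega_N|\le\frac{C}{|x|+1/N},\qquad |N\nabla\omega_N|\le\frac{C}{(|x|+1/N)^2},\qquad 2N\Delta\omega_N=-NV_Nf_N+U, \tag{8}$$

where $U$ is smooth and independent of $N$. With $\sigma(x,y)=\psi(x)\otimes\psi(y)$ we define the kernels

$$k=-N\omega_N(x-y)\sigma,\qquad \theta=iN\nabla\omega_N(x-y)\sigma,\qquad u=\Phi\otimes\Phi+k=Nf_N\sigma.$$

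For any kernel $p$ we write

$$A(p)=\iint p^\dagger(c_x\otimes c_y),\qquad (pc^*)_{x,i}=\sum_j\int p_{ij}(x,y)\,c^*_{y,j}\,dy.$$

Matrices depending on $x$ alone act on the first index. Finally, put $\bar\pi=-i\nabla+\mathbf d\times\mathbf B_\Lambda$ and $\beta=N^{-1/2}\mathbf d\times\mathbf b$, so that $\hat\pi=\bar\pi+\beta$. The operators to be squared are built from

$$Z=\hat\pi a-\bar\pi\Phi=\bar\pi c+\beta a,\qquad X=Z-\theta c^*,\qquad W_{xy}=a_x\otimes a_y-u,$$

$$Y=\hat{\mathbf E}-\sqrt N\mathbf E_\Lambda=\mathbf e-N^{-1/2}\Pi\big(\Phi^\dagger\mathbf dc+c^*\mathbf d\Phi+c^*\mathbf dc\big). \tag{9}$$

We substitute these in Eq. (2). For the kinetic term we use

$$\int|Z|^2=\int|X|^2+2\,\mathrm{Re}\iint\theta^\dagger(Z_x\otimes c_y)-\int|\theta c^*|^2.$$

After an integration by parts, the middle term contains $2\,\mathrm{Re}\,A(N\Delta\omega_N\sigma)$. The collision energy is

$$\tfrac12\iint W^*V_NW+\mathrm{Re}\iint(a\otimes a)^*V_Nu-\tfrac12\langle u,V_Nu\rangle,$$

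and it contains $\mathrm{Re}\,A(V_Nu)$. By Eq. (8) these two singular terms add up to $\mathrm{Re}\,A(U\sigma)$. Collecting the other terms gives the exact identity

$$G\equiv\mathcal H-L-E_N=\int|X|^2+\frac12\iint W^*V_NW+\frac12\int(Y^2+\mathbf b^2)+\int c^*hc+R, \tag{10}$$

$$\begin{aligned}R={}&2\,\mathrm{Re}\int(\bar\pi\Phi)^\dagger\beta c-\int c^*(\mathbf d\cdot\mathbf E_\Lambda)c-\Big(\int|\theta c^*|^2-\|\theta\|_2^2\Big)\\&+2\,\mathrm{Re}\,A(\kappa)+2\,\mathrm{Re}\iint\theta^\dagger(\beta a\otimes c)+\sqrt N\Big(2\,\mathrm{Re}\,c(r_1)+\int\mathbf r_2\cdot\mathbf b\Big),\end{aligned} \tag{11}$$

where $\kappa=\frac12U\sigma+N\nabla\omega_N\cdot\nabla_x\sigma+(\mathbf d\times\mathbf B_\Lambda)\cdot\theta$. The residuals are

$$r_1=(\bar\pi^2+h-\mathbf d\cdot\mathbf E_\Lambda)\psi+\mathcal U_N-i\dot\psi,\qquad \mathbf r_2=\mathbf M-2\,\mathrm{Re}[(\mathbf d\psi)^\dagger\times\bar\pi\psi],$$

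with $\mathcal U_N(x)_i=\sum_j\int\bar\psi_j(y)(V_Nu)_{ij}(x,y)\,dy$. Since $NV_Nf_N$ has integral $g$ and range of order $1/N$, Eq. (4) shows that $r_1$, $\mathbf r_2$ and their time derivatives are $O(\Lambda^{2-s}+N^{-1})$ in $L^2$. We shall measure additive errors by

$$\zeta=\Lambda^3+N\Lambda^{-s},$$

which dominates both $\log N$ and $N$ times the squared norms of the residuals.

The c-number in Eq. (10) is

$$E_N=N\int\big(|\bar\pi\psi|^2+\psi^\dagger h\psi+\tfrac12\mathbf E_\Lambda^2+\tfrac12\mathbf B_\Lambda^2\big)+\tfrac12\mathrm{Re}\langle\Phi\otimes\Phi,V_Nu\rangle-\tfrac12\mathrm{Re}\,I(\sigma),$$

$$I(\sigma')=\iint\sigma'^\dagger Q(x-y)\sigma,\qquad Q=N^2\big(2\nabla\omega_N^\dagger\cdot\nabla\omega_N-\omega_N^\dagger V_Nf_N\big).$$

Eq. (8) gives $\int Q=-\int N\omega_N^\dagger U=O(1)$ and $\int|x||Q|\le C\log N$. Replacing the smooth factors by their values at $y=x$, we obtain

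$$|I(\sigma)|+|I(\dot\sigma)|\le C\log N,\qquad |E_N-N\mathcal E|\le C\zeta. \tag{12}$$

## 3. The condensate wavefunction

We first estimate the terms in $R$, uniformly in the cutoff. For a vector $\Psi$ with at most $2N$ atoms, write $\|O\|^2=\langle\Psi,\int|O|^2\Psi\rangle$ and $\nu^2=\|c\|^2+\|\Psi\|^2$. Then $\nu\le C\sqrt N\|\Psi\|$. We call an operator *subordinate* if, for every $\epsilon>0$,

$$|\langle\Psi,O\Psi\rangle|\le\epsilon\big(\|X\|^2+\|\mathbf b\|^2\big)+C_\epsilon\big(\nu^2+\zeta\|\Psi\|^2\big). \tag{13}$$

The components of $\hat{\mathbf B}$ commute with each other and with $a$, $X$ and $Z$. We may therefore prove such bounds with $\mathbf b$ a fixed classical field, and integrate over its values afterwards. For fixed $\mathbf b$,

$$\|\beta\|_2\,\sqrt N\|\Psi\|\le C\|\mathbf b\|,\qquad \|\beta\|_2\,\nu\le C\|\mathbf b\|. \tag{14}$$

A kernel $p$ is of *type I* if $|p|\le C/|x-y|$. A kernel $q$ is of *type II* if it is a finite sum of terms $F(x)\,N\partial_j\omega_N(x-y)\,F'(x,y)$, with $F$ and $F'$ bounded in $C^1$. Thus $k$, $\dot k$ and $\ddot k$ are of type I, $\theta$ and $\dot\theta$ are of type II, and $\kappa$ and $\dot\kappa$ are sums of the two types.

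Three elementary facts will be used. First, $\|(pc^*)_x\Psi\|\le C\nu$ for every $x$ when $p$ is of type I. Second, Young's inequality gives $\|(pc^*)^*\|\le C\nu$ whenever $|p|$ is dominated by a function of $x-y$ with bounded integral. This applies to both types and to $V_Nu$. Third, for any kernels,

$$\langle(pc^*)_x\Psi,(p'c^*)_x\Psi\rangle=\|\Psi\|^2\int p^\dagger p'\,dy+\langle(p'c^*)_x^*\Psi,(pc^*)_x^*\Psi\rangle. \tag{15}$$

Let $p$ be of type I and let $w(x)$ be a matrix function. The first fact and Eq. (14) give

$$|\langle A(p)\rangle|\le C\nu^2,\qquad \Big|\Big\langle\iint p^\dagger(\beta a\otimes c)\Big\rangle\Big|\le C\|\beta\|_2\,\nu\|a\|\le C\|\mathbf b\|\nu. \tag{16}$$

Next we write $Z=X+\theta c^*$ and apply Eq. (15) to the second part. Since $\int|p||\theta|\,dy\le C\log N$,

$$\Big|\Big\langle\iint(wp)^\dagger(Z\otimes c)\Big\rangle\Big|\le C\|w\|_2\big(\nu\|X\|+\nu^2+\|\Psi\|^2\log N\big). \tag{17}$$

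For $w=1$ this operator is subordinate. For $w=\beta$, Eq. (14) bounds the right-hand side by $C\|\mathbf b\|(\|X\|+\nu)$.

Now let $q$ be of type II. Up to a kernel of type I, $q$ is a sum of derivatives $\partial_{x_j}p$ with $p$ of type I. We integrate by parts in $A(q)$ and substitute $-i\nabla c=Z-(\mathbf d\times\mathbf B_\Lambda)c-\beta a$. Eqs. (16) and (17) then show that $A(q)$ is subordinate.

The critical term is $\iint q^\dagger(\beta a\otimes c)$, which couples the pair correlations to the magnetic fluctuations. We split $a=\Phi+c$. The part containing $\Phi$ is bounded by $\|\beta\Phi\|_2\|\Psi\|\,\|(qc^*)^*\|\le C\|\mathbf b\|\nu$. The other part is bounded by

$$\|\beta\|_2\,\nu\,\sup_x\|(qc^*)_x\Psi\|.$$

To estimate the supremum, put $\varrho(y)=\|a_y\Psi\|$. We have $\int|q|^2dy\le CN$ and $|x|^{-2}\in L^{4/3}$ on the box, so Eq. (15) gives

$$\|(qc^*)_x\Psi\|\le C\sqrt N\|\Psi\|+C\int\frac{\varrho(y)\,dy}{|x-y|^2}\le C\sqrt N\|\Psi\|+C\|\varrho\|_4.$$

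The operator $\hat\pi$ differs from $-i\nabla$ by a Hermitian matrix, so the diamagnetic inequality $|\nabla\varrho|\le\|\hat\pi a_y\Psi\|$ holds. From $\hat\pi a=\bar\pi\Phi+X+\theta c^*$ we get $\|\nabla\varrho\|_2\le\|X\|+C\sqrt N\|\Psi\|$. The Sobolev inequality $\|\varrho\|_4\le\epsilon\|\nabla\varrho\|_2+C_\epsilon\|\varrho\|_2$ and Eq. (14) now yield

$$\Big|\Big\langle\iint q^\dagger(\beta a\otimes c)\Big\rangle\Big|\le\|\mathbf b\|\big(\epsilon\|X\|+C_\epsilon\nu\big), \tag{18}$$

with no power of $\Lambda$.

The first three terms of Eq. (11) are bounded by $C(\|\mathbf b\|\nu+\nu^2)$, using Eq. (15) for the third. The residual terms are bounded by $C\sqrt\zeta\,\|\Psi\|(\nu+\|\mathbf b\|)$. Hence $R$ is subordinate.

Let a dot on an operator denote the time derivative of its coefficients at fixed $c$, $\mathbf b$ and $\mathbf e$, so that $\dot a=\dot\Phi$ and $\dot\beta=0$. Every term of $\dot R$ has one of the forms just treated, so $\dot R$ is subordinate too.

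We can now construct a coercive functional. We are free to replace $h$ by $h+K$, with $K>0$ a constant. This multiplies $\psi$ by $e^{-iKt}$, leaves $\delta$ unchanged, and adds $K\mathcal N_c$ to $\mathcal H-L-N\mathcal E$. The constants in the bound on $R$ are unaffected. For normalised $\Psi_t$, define

$$\mathcal F=\big\langle G+\mathrm{Re}[iA(\dot k)]\big\rangle,\qquad S=\|X\|^2+\|V_N^{1/2}W\|^2+\|Y\|^2+\|\mathbf b\|^2+\nu^2.$$

We have $|\langle A(\dot k)\rangle|\le\|\dot k\|_2\nu^2\le C_1(1+K)\sqrt\ell\,\nu^2$, with $C_1$ independent of $K$ and $\ell$. First fix $\ell$ so that $C_1\sqrt\ell\le1/2$ and $\|k\|_2\le1/2$. Then take $\epsilon=1/4$ in Eq. (13), and fix $K$ so large that $K\mathcal N_c$ dominates all the $\nu^2$ terms. Eqs. (10) and (12) give

$$\mathcal F(t)\ge\tfrac14S(t)-C\zeta,\qquad \mathcal F(0)\le C(N\eta+\zeta). \tag{19}$$

It remains to differentiate $\mathcal F$. By Eqs. (1), (5) and (6), the commutator $i[L,\cdot]$ maps $c$, $\mathbf e$ and $\mathbf b$ to $\dot\Phi$, $\sqrt N\dot{\mathbf D}_\Lambda$ and $\sqrt N\dot{\mathbf B}_\Lambda$. Hence $d\langle O\rangle/dt=\langle\dot O+i[G,O]\rangle$, and

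$$\frac{d\mathcal F}{dt}=\langle\dot G\rangle+\mathrm{Re}\langle[A(\dot k),G]\rangle+\mathrm{Re}\langle iA(\ddot k)\rangle. \tag{20}$$

For fixed $N$ and $\Lambda$, the operators $L$ and $A(\dot k)$ are bounded relative to $(\mathcal H+C N)^{1/2}$ on the sectors concerned, and their commutators with $\mathcal H$ are forms bounded relative to $\mathcal H$. The identities below therefore extend from the core to the domain of $\mathcal H$, and the integrated inequality extends to all states of finite energy.

We write $\simeq$ for equality of expectation values up to $C(S+\zeta)$. The last term of Eq. (20) is $\simeq0$ by Eq. (16). For the first term we differentiate Eq. (10), using

$$\dot X=(\mathbf d\times\dot{\mathbf B}_\Lambda)c+\beta\dot\Phi-\dot\theta c^*,\qquad \dot W=\dot\Phi\otimes c+c\otimes\dot\Phi-\dot k,\qquad \dot Y=-\Pi(\dot\psi^\dagger\mathbf dc+c^*\mathbf d\dot\psi).$$

The first two terms of $\dot X$ have norm at most $C(\nu+\|\mathbf b\|)$. Since $\int|V_N|\le C/N$, the first two terms of $\dot W$, weighted with $V_N^{1/2}$, have norm at most $C\nu$. Also $\|\dot Y\|^2\le C(\nu^2+\Lambda^3)$. Only $\dot\theta c^*$ and $\dot k$ survive. Inserting the definitions of $X$ and $W$ and using Eq. (15), we find

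$$\dot G\simeq-2\,\mathrm{Re}\iint\dot\theta^\dagger(Z\otimes c)-\mathrm{Re}\iint\dot k^\dagger V_N(a\otimes a)+\mathrm{Re}\big(2\langle\dot\theta,\theta\rangle+\langle\dot k,V_Nu\rangle\big). \tag{21}$$

The last bracket is $I(\dot\sigma)$, which is $\simeq0$ by Eq. (12).

The two operators in Eq. (21) are not small, but they are cancelled by the commutator in Eq. (20). Put $J_x=[c_x,G]=[a_x,\mathcal H]-i\dot\Phi(x)$. From Eq. (2),

$$\begin{aligned}J_x={}&\hat\pi\cdot Z+\beta\cdot\bar\pi\Phi+(h-\mathbf d\cdot\mathbf E_\Lambda)c+\sqrt Nr_1-N^{-1/2}(\mathbf d\cdot Y)a+\frac{\Pi(0)}{2N}\mathbf d^2a\\&+\int a_z^*V_N(x-z)W_{xz}\,dz+\big((V_Nu)c^*\big)_x,\end{aligned} \tag{22}$$

where $a_z^*$ is contracted with the second index. Since $\dot k$ is symmetric,

$$[A(\dot k),G]=2\iint\dot k^\dagger(J_x\otimes c_y)+\iint\dot k^\dagger\Big[V_N(a_x\otimes a_y)+\frac{\Pi(x-y)}N\sum_ld_la_x\otimes d_la_y\Big]. \tag{23}$$

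The square bracket is the commutator of $c_x$ with $J_y$. Its second term contributes at most $C\Lambda^3$, because $\|a\otimes a\|\le2N$. The terms of Eq. (22) contribute to the first integral as follows.

- In the first term we move $\hat\pi$ onto the kernel. We have $\hat\pi_x\dot k=\dot\theta+p+\beta\dot k$ with $p$ of type I. By Eq. (17), the contribution is $\simeq2\iint\dot\theta^\dagger(Z\otimes c)$.
- The next three terms give at most $C\nu(\|\mathbf b\|+\nu+\sqrt\zeta)$.
- In the fifth term the Hermitian operator $Y$ stands on the left. Since $\|a\otimes c\|^2\le2N\nu^2$, it gives at most $C\|Y\|\nu$.
- The sixth term gives at most $C\Lambda^3\nu/\sqrt N\le C\Lambda^3$.
- The seventh term gives $2\iint\langle(\dot kc^*)_x\otimes a_z\Psi,V_N(x-z)W_{xz}\Psi\rangle\,dx\,dz$. For each $x$ we have $\int\|(\dot kc^*)_x\otimes a_z\Psi\|^2dz\le CN\nu^2$. Together with $\int|V_N|\le C/N$, this bounds the term by $C\nu\|V_N^{1/2}W\|$.
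- The last term is normally ordered and gives at most $C\nu^2$, by Young's inequality.

Therefore

$$[A(\dot k),G]\simeq2\iint\dot\theta^\dagger(Z\otimes c)+\iint\dot k^\dagger V_N(a\otimes a),$$

whose real part cancels the operators in Eq. (21). We conclude that $|d\mathcal F/dt|\le C(S+\zeta)$. Eq. (19) and Grönwall's inequality then give

$$S(t)\le C(N\eta+\zeta),\qquad 0\le t\le T. \tag{24}$$

Since $\delta\le S/N+C\Lambda^{-2s}$, this proves the upper bound in Eq. (7).

We next exhibit states with small $\eta$. Let $\xi$ be the normalised vector proportional to $\exp[\frac12A(k)^*]$ applied to the coherent state of the atoms with amplitude $\Phi(0)$. Take its product with the coherent state of the light in which $\mathbf e$ and $\mathbf b$ have vacuum fluctuations. Because $\|k\|_2\le1/2$, the atomic part is a product of squeezed states, and every moment of $\mathcal N_c$ is bounded uniformly in $N$. Moreover $c_x\xi=(kc^*)_x\xi$ and $\langle\mathbf b(x)^2\rangle+\langle\mathbf e(x)^2\rangle\le C\Lambda^4$.

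It follows that $X\xi=(pc^*+\beta a)\xi$ with $p$ of type I, so $\|X\|^2\le C\Lambda^4$. The vectors $c_x\xi$ and $(c_x\otimes c_y-k)\xi$ have bounded norms, so $\|V_N^{1/2}W\|\le C$. Eq. (9) gives $\|Y\|^2\le C\Lambda^4$. In $R$, the terms linear in $\mathbf b$ or $c$ have zero mean, $\langle A(\kappa)\rangle=O(\log N)$, and the other terms are bounded. Hence $\langle L\rangle=0$ and $\langle\mathcal H\rangle\le N\mathcal E+C(\Lambda^4+\zeta)$.

We then project $\xi$ onto $\mathcal N\le2N$ and normalise. The identity

$$\mathcal N-N=2\,\mathrm{Re}\,c(\Phi)+\mathcal N_c \tag{25}$$

shows that the discarded part is smaller than any power of $1/N$. We may assume $h\ge0$, so that $\mathcal H$ is nonnegative, and it commutes with $\mathcal N$. The projection can therefore raise $\langle\mathcal H\rangle$ only negligibly. It also changes $\langle L\rangle$ and $\langle\mathcal N_c\rangle$ negligibly. Thus $\eta\le C(\Lambda^4/N+\Lambda^{-s})$, as claimed.

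Finally, we remove the need for a coherent superposition of atom numbers. Let $\Gamma(t)$ be $\delta(t)$ with $\mathcal N_c$ replaced by $\mathcal N_\perp$. It is the mean of a nonnegative observable that commutes with $\mathcal N$, and $\Gamma\le\delta$.

*Suppose that $\Lambda\to\infty$ and $\Lambda^4/N\to0$. Let $\Psi_0$ contain exactly $N'$ atoms, with $N'/N\to1$. If $\Gamma(0)\to0$ and $\limsup\langle\mathcal H\rangle/N\le\mathcal E$, then $\Gamma(t)\to0$ uniformly on $[0,T]$.*

To see this, put $T_+=a(\psi(0))^*/\sqrt N$ and $T_-=T_+^*$. Fix an integer $m\ge2$ and form

$$\Xi=m^{-1/2}\sum_{|j|<m}\cos\Big(\frac{\pi j}{2m}\Big)\Psi^{(j)},\qquad \Psi^{(\pm j)}=T_\pm^{\,j}\Psi_0\quad(j\ge0).$$

On these sectors $\|T_\pm\|\le1+o(1)$, and $T_\pm$ commutes with $\mathcal N_\perp$. Hence $\|\Psi^{(j)}\|\to1$ and $T_-\Psi^{(j+1)}-\Psi^{(j)}\to0$.

With $h\ge0$, the Hamiltonian is a sum of squares of $\hat\pi a$, $h^{1/2}a$, $V_N^{1/2}a\otimes a$, $\hat{\mathbf E}$ and $\hat{\mathbf B}$. Their commutators with $T_\pm$ have norm $O(N^{-1/2})$ on vectors of energy $O(N)$. For example, $[\hat\pi a,T_+]=N^{-1/2}\hat\pi\psi$, and the commutator with $\hat{\mathbf E}$ has squared norm at most $C(N+\Lambda^3)/N^2$. So every $\Psi^{(j)}$ inherits both hypotheses on $\Psi_0$.

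The field part of $L$ equals

$$\sqrt N\int(\mathbf E_\Lambda\cdot Y+\mathbf H_\Lambda\cdot\mathbf b)+\int\big(a^*\mathbf d\cdot\mathbf E_\Lambda a-\Phi^\dagger\mathbf d\cdot\mathbf E_\Lambda\Phi\big),$$

and so has mean $o(N)$ in each sector. Summing the products of neighbouring weights gives $\|\Xi\|\to1$ and

$$N^{-1/2}\langle c(\varphi)\rangle_\Xi\to\langle\varphi,\psi(0)\rangle\Big(\cos\frac{\pi}{2m}-1\Big).$$

By Eqs. (6) and (25), $\limsup\eta\le C/m^2$ for $\Xi$. The sectors evolve independently and $\Psi_0$ has weight $1/m$ in $\Xi$. Eq. (7) therefore gives $\limsup\sup_t\Gamma(t)\le C/m$, and letting $m\to\infty$ completes the argument. States satisfying the hypotheses exist: by Markov's inequality, a suitable number sector of $\xi$ does so.

## 4. The modified Maxwell equations

Eq. (7) shows that $\hat{\mathbf E}/\sqrt N$ and $\hat{\mathbf B}/\sqrt N$ converge in mean square, without spatial smearing, to the solution of Eq. (5). The lower bound in Eq. (7) expresses the zero-point limit on this convergence. Choose a real orthonormal basis of transverse modes with $\nabla\times\mathbf u_j=\lambda_j\mathbf u_j$. The polarisation commutes with $\hat{\mathbf B}$, so by Eq. (1) the components of $Y$ and $\mathbf b$ obey $i[b_j,Y_j]=\lambda_j$. The uncertainty relation gives, in every state,

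$$\|Y\|^2+\|\mathbf b\|^2\ge\sum_{|\lambda_j|\le\Lambda}|\lambda_j|\ge C^{-1}\Lambda^4. \tag{26}$$

This completes the proof of Eq. (7). Eq. (26) needs no upper restriction on $\Lambda$, so $\delta\to0$ is impossible unless $\Lambda=o(N^{1/4})$.

We still have to show that Eqs. (4) and (5) have solutions of the assumed regularity. This is not immediate, because $\mathbf M$ contains $\nabla\psi$ and the equation for $\psi$ contains $\nabla\mathbf B$, which suggests a loss of derivatives. Consider the finite-dimensional system obtained by applying $\Pi$ to the data and setting

$$\chi=\Pi\pi\psi,\qquad \mathbf E=\mathbf D-\Pi\mathbf P,\qquad \mathbf M=2\Pi\,\mathrm{Re}[(\mathbf d\psi)^\dagger\times\chi],\qquad i\dot\psi=\Pi\big[\pi\cdot\chi+(h-\mathbf d\cdot\mathbf E)\psi+\mathcal U(\psi)\big].$$

Let $O(1)$ now mean a bound, uniform in $\Lambda$, by a polynomial in

$$\Theta=\|\psi\|_{H^{s+1}}+\|\chi\|_{H^s}+\|\mathbf E\|_{H^s}+\|\mathbf B\|_{H^s}.$$

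Then $\dot\psi$, $\dot{\mathbf E}$ and $\dot{\mathbf B}$ are $O(1)$ in $H^{s-1}$, and $\dot\chi$ is $O(1)$ in $H^{s-2}\subset L^\infty$. Denote a spatial derivative of order $s$ by a subscript $\alpha$. The Leibniz rule gives

$$\begin{aligned}\dot\chi_\alpha&=\Pi\big[\pi\dot\psi_\alpha+(\mathbf d\times\dot{\mathbf B}_\alpha)\psi\big]+O_{L^2}(1),& i\dot\psi_\alpha&=\Pi\big[\pi\cdot\chi_\alpha+(\mathbf d\times\mathbf B_\alpha)\cdot\chi-\mathbf d\cdot\mathbf E_\alpha\psi\big]+O_{H^1}(1),\\ \dot{\mathbf P}_\alpha&=2\,\mathrm{Re}\,\psi^\dagger\mathbf d\dot\psi_\alpha+O_{L^2}(1),& \mathbf M_\alpha&=2\Pi\,\mathrm{Re}[(\mathbf d\psi)^\dagger\times\chi_\alpha]+O_{H^1}(1).\end{aligned}$$

The $H^1$ remainders can be paired with $\dot\psi_\alpha$ and $\dot{\mathbf B}_\alpha$, which are $O(1)$ in $H^{-1}$. Using $\mathrm{Re}\langle i\dot\psi_\alpha,\dot\psi_\alpha\rangle=0$, we find

$$\frac d{dt}\|\chi_\alpha\|_2^2=-2\,\mathrm{Re}\langle(\mathbf d\times\mathbf B_\alpha)\cdot\chi,\dot\psi_\alpha\rangle+\int(\mathbf E_\alpha\cdot\dot{\mathbf P}_\alpha-\mathbf M_\alpha\cdot\dot{\mathbf B}_\alpha)+O(1).$$

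By Maxwell's equations, the integral is minus the time derivative of $\frac12\int(\mathbf E_\alpha^2+\mathbf B_\alpha^2)$. We remove the first term by defining

$$\mathcal E_\alpha=\|\chi_\alpha\|_2^2+\tfrac12\|\mathbf E_\alpha\|_2^2+\tfrac12\|\mathbf B_\alpha\|_2^2+2\,\mathrm{Re}\langle(\mathbf d\times\mathbf B_\alpha)\cdot\chi,\psi_\alpha\rangle. \tag{27}$$

The new terms in the time derivative are $O(1)$, since $\psi_\alpha\in H^1$, $\dot{\mathbf B}_\alpha\in H^{-1}$ and $\dot\chi\in L^\infty$. Hence $\dot{\mathcal E}_\alpha=O(1)$.

The lower-order quantity $\vartheta=1+\|\psi\|_{H^s}^2+\|\chi\|_{H^{s-1}}^2+\|\mathbf E\|_2^2+\|\mathbf B\|_2^2$ also has derivative $O(1)$. The last term of Eq. (27) is at most $\frac14\|\mathbf B_\alpha\|_2^2+C\vartheta^2$ in modulus, and $-i\nabla\psi=\chi-\Pi(\mathbf d\times\mathbf B)\psi$ recovers the top derivative of $\psi$. For a large constant $C'$, each of $\Theta$ and $\sum_\alpha\mathcal E_\alpha+C'\vartheta^2$ is therefore bounded by a polynomial in the other. The latter quantity obeys a closed differential inequality, so $\Theta$ stays bounded for a time independent of $\Lambda$. The Arzelà-Ascoli theorem gives a subsequence converging, with one derivative less, to the required solution.

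We can now compare Eqs. (4) and (5) with the earlier theory. The velocity operator is $\mathbf v=2\pi$, so $\mathbf M$ is the Röntgen magnetisation $\mathbf P\times\mathbf v$ and $\mathbf H=\mathbf B+\mathbf v\times\mathbf P$, with the sign found in [3]. It involves the local flow, whereas the relations in [2] involve the velocity averaged over the condensate.

For a single level with a permanent dipole, $-\mathbf d\cdot\mathbf E=-\mathbf d\cdot\mathbf D+d^2|\psi|^2$, which confirms the contact term of [2] in the present regime. In ordinary units the collision constant is $4\pi\hbar^2a/M$, for atoms of mass $M$ and scattering length $a$, twice the value used there. The Poynting vector coupling proposed in [2] is absent from the Hamiltonians of [3-5] and from Eq. (2), and we make no claim about it.

## 5. Conclusions

We have proved that the field-modified GP equation and the Maxwell equations of a moving condensate follow from the multipolar Hamiltonian. The c-number description is assumed only at the initial time. The exact scattering lengths, the internal dynamics, the Röntgen interaction and the reaction of the atoms on the light all emerge together, in equations which contain no cutoff. The mean square error for well-prepared states and sufficiently smooth solutions is of order $\Lambda^4/N$, which is the size of the zero-point fluctuations of the field.

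The proof applies to a fixed periodic box, finitely many levels and bounded repulsive potentials, for as long as the classical solution remains regular. In the range $\Lambda\ll N^{1/4}$ each cutoff volume contains many atoms, and no Lorentz-Lorenz correction appears. Deriving that correction [6] would require resolving distances below the interatomic spacing, and remains outside the present analysis.
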